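\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

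\title{Scaling Limits of Option Prices and Hedges\\ with Nonlinear Price Impact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponential utility indifference price of a large option position hedged with small trading costs, in the regime where the costs change the price at order one. The result covers any number of assets, continuous path-dependent payoffs, bounded nondegenerate path-dependent volatilities, and general convex costs of growth order $p<2$, such as bid-ask spreads and square-root price impact. The limit is a supremum over martingale models, penalized by a convex function of their variance which we compute from an ergodic problem. For one asset and proportional costs, this reproduces the nonlinearity of Barles and Soner. We also construct hedges that track the limiting delta with fast nonlinear mean reversion.
\end{abstract}

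\section{Introduction and Main Results}

\paragraph{Motivation}
Measured trading costs grow faster than linearly, but slower than quadratically, in the trading rate \cite{almgren}. The square-root law of price impact corresponds to the exponent $3/2$. When such costs are small, one should steer towards the frictionless portfolio in such a way that the deviation is a process with fast nonlinear mean reversion \cite{GW,CHM2}. Cay\'e, Herdegen and Muhle-Karbe \cite{CHM1} proved a law of large numbers for these processes. In \cite{CHM2}, they used it to compute the first correction to frictionless performance and option prices. Several assets are treated in \cite{BCE}, and the underlying tracking problems are studied in \cite{CRT,NV,autran}.

These expansions describe investors for whom the friction is a minor correction. Price impact matters most for large positions, where this is no longer so. Once the correction is comparable to the price, the portfolio to be tracked changes. Moreover, expected utility is then governed by large deviations of the fast variable, so that its invariant measure no longer determines the answer. In continuous time, this regime has been solved at the two ends of the range of costs. For proportional costs and a call on one Black--Scholes stock, Barles and Soner \cite{BS} derived their nonlinear Black--Scholes equation. For quadratic costs and vanilla options in the Bachelier model, the limit was found by Dolinsky and Moshe \cite{DM}. We are not aware of a result for the costs in between, or of a version of the Barles--Soner theorem for path-dependent options.

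This paper provides both, in any dimension. We combine convex duality with weak convergence, a method introduced by Kusuoka \cite{kusuoka} and developed for other discrete-time models in \cite{DS,CD}. In continuous time, the gap between the market price and the dual martingale becomes a controlled fast variable. We show that subquadratic costs force this gap to vanish uniformly, and we solve the resulting ergodic problem, in which both drift and volatility are unbounded controls.

\paragraph{Setting}
Let $S$ be the canonical process on $C([0,T];\bR^d)$, a space that we equip with the supremum norm $\|\cdot\|$. Under the measure $\bP$,
\begin{equation}\label{eq:S}
dS_t=b(t,S)\,dt+\sigma(t,S)\,dW_t,\qquad S_0=s_0.
\end{equation}
The drift $b$ is bounded and progressively measurable. The volatility takes values in a compact set $\cK$ of invertible $d\times d$ matrices and satisfies
\begin{equation}\label{eq:lip}
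|\sigma(t,x)-\sigma(s,x')|\le K\big(|t-s|^{1/2}+\|x_{\cdot\wedge t}-x'_{\cdot\wedge s}\|\big).
\end{equation}
Here and below, $K$ and $c$ are positive constants whose values may change. The filtration is the augmented natural filtration of $S$. The payoff $F$ is a continuous function of the path with $|F(x)|\le K(1+\|x\|)$. The cost function $C:\bR^d\to[0,\infty)$ is convex, vanishes exactly at the origin, and satisfies
\begin{equation}\label{eq:growth}
C(v)\le K(1+|v|^p)\quad\text{for some }p\in(1,2).
\end{equation}
This allows for spreads, power costs, cross impact and their sums.

A \emph{strategy} is an absolutely continuous adapted process $\varphi$ with $\varphi_0=\varphi_T=0$ and $\bE\int_0^T|\dot\varphi_t|^pdt<\infty$. For $\eps\in(0,1]$, set
\begin{equation}\label{eq:pi}
\pi^\eps(F;\varphi)=\eps^2\log\bE\exp\bigg(\frac1{\eps^2}\Big(F(S)-\int_0^T\varphi_t\cdot dS_t+\int_0^TC(\eps\dot\varphi_t)\,dt\Big)\bigg),
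\end{equation}
and let $\pi^\eps(F)=\inf_\varphi\pi^\eps(F;\varphi)$.

\paragraph{Interpretation}
Suppose an investor with constant absolute risk aversion $\gamma$ sells $N$ options, holds $N\varphi_t$ shares, and pays costs at the rate $\lambda|N\dot\varphi_t|^p$. Her indifference price per option is $\pi^\eps(F)-\pi^\eps(0)$, where
\[
\eps=(\gamma N)^{-1/2},\qquad C(v)=k|v|^p,\qquad k=\lambda\gamma^{p/2}N^{3p/2-1}.
\]
Small-cost expansions concern $k\to0$ with $\eps$ fixed. We keep $k$ fixed and let $\eps\to0$. For square-root impact, this means positions of order $\lambda^{-4/5}$. For $p=1$, it is the scaling of \cite{BS}.

\paragraph{Results}
Write $A:B=\tr(AB^\top)$, $\Sigma=\sigma\sigma^\top$ and $C^*(y)=\sup_v\{y\cdot v-C(v)\}$. For an invertible matrix $\sigma$ and symmetric matrices $\Gamma$ and $a$, define
\begin{align}
H(\sigma,\Gamma)&=\half\Gamma:\Sigma+\inf_\psi\sup_{y\in\bR^d}\Big\{\half\Gamma\Sigma\Gamma:(D^2\psi(y))^{-1}+\half\big|\sigma^\top(\nabla\psi(y)+\Gamma y)\big|^2-C^*(y)\Big\},\label{eq:H}\\
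h(\sigma,a)&=\sup_\Gamma\big\{\half\Gamma:a-H(\sigma,\Gamma)\big\}.\label{eq:h}
\end{align}
The infimum runs over the $C^2$ functions whose Hessian lies between two positive multiples of the identity. We shall see that $H$ is finite and continuous, and that $h\ge0$ with $h(\sigma,\Sigma)=0$. Our main result is the following.

\begin{theorem}\label{thm:price}
We have
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\pi^\eps(F)=V(F):=\sup_M\bE\bigg[F(M)-\int_0^Th\big(\sigma(t,M),a_t\big)\,dt\bigg],
\end{equation}
where the supremum runs over all continuous square-integrable martingales $M$, on any probability space, with $M_0=s_0$ and $d\langle M\rangle_t=a_t\,dt$. As $V(0)=0$, the indifference prices also converge to $V(F)$.
\end{theorem}

The investor therefore prices as if she were uncertain about volatility, and $h$ measures how strongly she discounts each alternative model. In a Markovian setting, the dynamic programming equation of \eqref{eq:limit} is the nonlinear Black--Scholes equation $\partial_tU+H(\sigma,D^2U)=0$.

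The second result turns regular supersolutions of this equation, Markovian or not, into hedges.

\begin{theorem}\label{thm:hedge}
(i) Let $\Gamma_t=\Gamma(t,S)$ be bounded, symmetric and satisfy \eqref{eq:lip}. Let $\Delta$ be bounded, with $d\Delta_t=\beta_t\,dt+\Gamma_t\,dS_t$ for a bounded adapted $\beta$. Write $\sigma_t=\sigma(t,S)$ and suppose that, for some $v_0\in\bR$,
\begin{equation}\label{eq:super}
F(S)\le v_0+\int_0^T\Delta_t\cdot dS_t-\int_0^T\big(H(\sigma_t,\Gamma_t)-\half\Gamma_t:\Sigma_t\big)\,dt\quad\text{a.s.}
\end{equation}
Then for each $\eta>0$ there are finitely many locally Lipschitz maps $g_i:\bR^d\to\bR^d$ and a piecewise constant adapted index process $i_t$, all independent of $\eps$, with the following property. The strategy that follows
\begin{equation}\label{eq:feedback}
\dot\varphi^\eps_t=-\frac1\eps\,g_{i_t}\Big(\frac{\varphi^\eps_t-\Delta_t}{\eps}\Big)
\end{equation}
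until time $T-\eps^{1+2/p}$, and then liquidates at a suitable constant speed, satisfies $\limsup_{\eps\to0}\pi^\eps(F;\varphi^\eps)\le v_0+\eta$.

(ii) If $\sigma$ is constant and $F(S)=f(S_T)$ with $f$ Lipschitz, then such $\Delta$ and $\Gamma$ exist for every $v_0>V(F)$.
\end{theorem}

The deviation $\varphi^\eps-\Delta$ in \eqref{eq:feedback} is a multidimensional version of the processes in \cite{CHM1}. The maps $g_i$ are built from near-minimizers in \eqref{eq:H}. Our last result makes the limit more explicit.

\begin{proposition}\label{prop:explicit}
(i) Let $C(v)=|v|^p$ with $p\in[1,2)$. Then, for all $\sigma\in\cK$ and all positive semidefinite $a$,
\[
c\,\big|\sqrt a-\sqrt\Sigma\big|^{\frac{4p}{3p-2}}\le h(\sigma,a)\le K\big|\sqrt a-\sqrt\Sigma\big|^{\frac{4p}{3p-2}}.
\]
(ii) Let $d=1$, let $C$ be even, and let $\Gamma\neq0$. For $\lambda>0$, solve
\begin{equation}\label{eq:ode}
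\half\sigma^2\Gamma^2y'(x)+\half\sigma^2\big(x+\Gamma y(x)\big)^2-C^*(y(x))=\lambda,\qquad y(0)=0,
\end{equation}
for as long as $y$ stays in the interior of $\{C^*<\infty\}$. Then $H(\sigma,\Gamma)-\half\sigma^2\Gamma$ is the supremum of those $\lambda$ for which $y'$ has a positive zero, with $\sup\emptyset=0$.
\end{proposition}

\begin{remark}
(i) For $d=1$ and $C(v)=|v|$, the variable $z=x+\Gamma y$ solves an autonomous equation in $y$. The critical $\lambda$ is the one for which $y'$ vanishes at $y=1$. Writing $H=\half\sigma^2\Gamma(1+\Psi)$ and integrating, we find
\[
\sqrt\Gamma=\sqrt\Psi-\frac{\operatorname{arsinh}\sqrt\Psi}{\sqrt{1+\Psi}}\quad(\Gamma>0),\qquad
\sqrt{-\Gamma}=\frac{\arcsin\sqrt{-\Psi}}{\sqrt{1+\Psi}}-\sqrt{-\Psi}\quad(\Gamma<0).
\]
Thus $\Psi(\Gamma)$ is the volatility correction of \cite{BS}, in the implicit form given in \cite{company}.

(ii) For $d=1$ and power costs, Proposition~\ref{prop:explicit}(i) shows that $H-\half\sigma^2\Gamma$ is of order $|\Gamma|^{4p/(p+2)}$ as $\Gamma\to0$. This is the exponent in the expansions of \cite{GW,CHM2}, whose ODE is, up to scaling, \eqref{eq:ode} without the term $\Gamma y$. As $\Gamma\to\infty$, the order is $\Gamma^{2p/(2-p)}$. For square-root impact, the charge for gamma thus crosses over from $|\Gamma|^{12/7}$ to $\Gamma^6$.
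\end{remark}

\begin{remark}
(i) The exponent $2$ in the condition $p<2$ cannot be increased. Let $C(v)=|v|^p$ with $p>2$ and conjugate exponent $q<2$, and let $F=f(S_T)$ be bounded. In Lemma~\ref{lem:weak}, take $n=0$ and, on the event $\{|S_{T-\delta}|\le K\}$, use a constant drift on $[T-\delta,T]$ that moves $S_{T-\delta}$ to a given point. For $\delta=\eps^{1+q/2}$, the penalty is $O(\eps^2/\delta+\delta\eps^{-q})=o(1)$. Hence $\pi^\eps(F)\to\sup f$, and hedging is useless in the limit.

(ii) We assume bounded, nondegenerate volatility and a cost function that does not depend on the state. This excludes geometric Brownian motion. Theorem~\ref{thm:price} therefore recovers the nonlinearity of \cite{BS} without formally containing their theorem.
\end{remark}

Section~\ref{sec:local} identifies $H$ as the value of an ergodic control problem. Sections~\ref{sec:price}, \ref{sec:hedge} and \ref{sec:explicit} prove the three results in turn. Appendix~\ref{app:dual} contains the duality bounds for fixed $\eps$. Appendix~\ref{app:aux} states two results that we quote and proves a truncation lemma.

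\section{Reduction to an Ergodic Problem}\label{sec:local}

By Appendix~\ref{app:dual}, the dual problem consists in giving $S$ a drift $u/\eps$ and choosing a martingale $M=S+\eps Y$ with volatility $\sigma+n$. The penalty accrues approximately at the rate $\half|\sigma^{-1}u|^2+C^*(Y)$. On the time scale $\eps^2$, the coefficient $\sigma$ is frozen and $dY=n\,dW-u\,dt$. We allow $M$ to carry additional noise. Accordingly, $n$ is a $d\times2d$ matrix, and $d\times d$ matrices are padded with zero columns where necessary.

\begin{definition}
A \emph{loop} of integer length $L$ consists of a $2d$-dimensional Brownian motion $W$ on some filtered probability space and progressively measurable processes $n$, $u$ with the following properties. The process $Y=\int_0^\cdot n\,dW-\int_0^\cdot u\,dt$ is bounded, $Y_L=0$, and $\int_0^L(|n|^2+|u|^2+C^*(Y))\,dt$ is bounded. Its \emph{variance} and \emph{cost} are
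\[
\mathsf a(\sigma)=\frac1L\,\bE\int_0^L(\sigma+n)(\sigma+n)^\top dt,\qquad
\mathsf c(\sigma)=\frac1L\,\bE\int_0^L\big(\half|\sigma^{-1}u|^2+C^*(Y)\big)dt.
\]
\end{definition}

Let $q=p/(p-1)>2$. For $\rho\in[0,1]$, let $\Phi_\rho$ be the convex conjugate of $C_\rho=C+\rho|\cdot|^p$. Then $\Phi_\rho\ge0$, $\Phi_\rho(0)=0$, and $\Phi_\rho\uparrow\Phi_0=C^*$ as $\rho\downarrow0$. Moreover,
\begin{equation}\label{eq:Phi}
\Phi_\rho(y)\ge c|y|^q-K\quad\text{uniformly in }\rho,\qquad \Phi_\rho(y)\le K_\rho|y|^q\quad\text{for }\rho>0.
\end{equation}
Since $C$ grows at least linearly, $C^*\le K_0$ on a closed ball of some radius $r_0>0$ around the origin. Let $\cD$ be the closure of $\{C^*<\infty\}$.

Let $\cX$ be the space of $C^2$ functions on $\bR^d$ with bounded Hessian. For $\chi\in\cX$, define the following functions of $(y,n,u)$:
\begin{gather*}
\cL\chi=\half nn^\top:D^2\chi(y)-u\cdot\nabla\chi(y),\qquad \varpi=1+|y|^q+|n|^2+|u|^2,\\
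R_\rho=\half\Gamma:(\sigma+n)(\sigma+n)^\top-\half|\sigma^{-1}u|^2-\Phi_\rho(y).
\end{gather*}
For $\chi(y)=-\psi(y)-\half y\cdot\Gamma y$, we have
\begin{equation}\label{eq:identity}
R_\rho+\cL\chi=\half\Gamma:\Sigma+\Gamma\sigma:n-\half nn^\top:D^2\psi+u\cdot(\nabla\psi+\Gamma y)-\half|\sigma^{-1}u|^2-\Phi_\rho.
\end{equation}
If $D^2\psi$ is positive definite, the maximum over $(n,u)$ is attained at
\begin{equation}\label{eq:maximizers}
n=(D^2\psi)^{-1}\Gamma\sigma,\qquad u=\Sigma(\nabla\psi+\Gamma y).
\end{equation}
For $\rho=0$, this yields the expression in \eqref{eq:H}.

\begin{proposition}\label{prop:cell}
(i) $H(\sigma,\Gamma)$ is the supremum of $\half\Gamma:\mathsf a(\sigma)-\mathsf c(\sigma)$ over all loops. It is finite and continuous.

(ii) For each $(\bar\sigma,\bar\Gamma)$ and $\eta>0$, there are $\chi\in\cX$, $\rho>0$ and $c>0$ such that
\begin{equation}\label{eq:strict}
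R_\rho+\cL\chi\le H(\bar\sigma,\bar\Gamma)+\eta-c\,\varpi
\end{equation}
for all $(y,n,u)$ and all $(\sigma,\Gamma)$ in a neighbourhood of $(\bar\sigma,\bar\Gamma)$.

(iii) If $h(\sigma,a)<\infty$, there is a sequence of loops with $\mathsf a(\sigma)\to a$ and $\mathsf c(\sigma)\to h(\sigma,a)$.
\end{proposition}

\begin{proof}
Fix $(\sigma,\Gamma)$. Let $H^-$ be the supremum in (i), and set $H^+=\inf_{\chi\in\cX,\,\rho>0}\sup_{y,n,u}(R_\rho+\cL\chi)$.

\medskip\noindent\textbf{Step 1: $H^-\le H\le H^+<\infty$.}
It\^o's formula gives $\bE\int_0^L\cL\chi\,dt=0$ for every loop and every $\chi\in\cX$. By \eqref{eq:identity}, this implies $H^-\le H$. The trivial loop $n=u=0$ gives $H^-\ge\half\Gamma:\Sigma$.

Let $\chi_0(y)=-(|\Gamma|+1)|y|^2$. Since $q>2$, Young's inequality and \eqref{eq:Phi} yield
\begin{equation}\label{eq:coercive}
R_\rho+\cL\chi_0\le K-c\,\varpi\quad\text{for all }\rho.
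\end{equation}
In particular, $H^+<\infty$. Now take a near-optimal pair $(\chi,\rho)$ for $H^+$ and replace $\chi$ by $(1-s)\chi+s\chi_0$ with $s$ small. This gives $R_\rho+\cL\chi\le H^++\eta-c\varpi$ for some $c>0$. Letting $|n|\to\infty$ in \eqref{eq:identity} shows that the corresponding $\psi$ satisfies $D^2\psi\ge2cI$. As $R_0\le R_\rho$, we obtain $H\le H^+$.

\medskip\noindent\textbf{Step 2: An optimal functional.}
We prove $H^+\le H^-$ by a variant of the linear programming method \cite{KS,CRT}. Since $|n|^2$ may concentrate, we use linear functionals in place of occupation measures. Let $\cV$ be the Banach space of Borel functions $f(y,n,u)$ with finite norm $\sup|f|/\varpi$. Consider the positive linear functionals $\ell$ on $\cV$ with $\ell(1)=1$. They satisfy $\|\ell\|=\ell(\varpi)$, and $\sup_\ell\ell(f)=\sup f$.

Let $f$ range over the convex hull of the functions $R_\rho+\cL\chi$ with $\rho>0$. As $R_\rho$ is monotone in $\rho$, the infimum of $\sup f$ over this hull is $H^+$. By \eqref{eq:coercive} and the Banach--Alaoglu theorem, $\ell\mapsto\ell(R_1+\cL\chi_0)$ has weak$^*$ compact superlevel sets. Theorem~\ref{thm:minimax} therefore yields an $\ell$ with $\ell(R_\rho+\cL\chi)\ge H^+$ for all $\rho>0$ and $\chi\in\cX$. Since $\cX$ is a vector space,
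\begin{equation}\label{eq:ell}
\ell(\cL\chi)=0\quad\text{for all }\chi\in\cX,\qquad \ell(R_\rho)\ge H^+\quad\text{for all }\rho>0.
\end{equation}

\medskip\noindent\textbf{Step 3: No variance escapes.}
As $q>2$, the function $\one_{\{|y|\ge k\}}(1+|y|^2+|y||u|)$ tends to zero in $\cV$ as $k\to\infty$. Choose a convex $\chi_1\in\cX$ that vanishes on the unit ball and has $D^2\chi_1\ge I$ for $|y|\ge2$. Applying \eqref{eq:ell} to $k^2\chi_1(y/k)$ gives
\begin{equation}\label{eq:tail}
\ell\big(\one_{\{|y|\ge2k\}}|n|^2\big)\le K\ell\big(\one_{\{|y|\ge k\}}|y||u|\big)\longrightarrow0.
\end{equation}
Next, we claim that
\begin{equation}\label{eq:support}
\ell\big(\one_B(y)|n|^2\big)=0\quad\text{for every closed ball $B$ disjoint from }\cD.
\end{equation}
Choose an affine function $e$ with $e\le-2$ on $\cD$ and $e\ge1$ on $B$, and set $E=\{e\ge-1\}$. By Dini's theorem, $\Phi_\rho\to\infty$ uniformly on compact subsets of $E$. By \eqref{eq:ell}, $\ell(\Phi_\rho)$ stays bounded. Hence $\ell(\one_E(1+|y|^2))=0$, and the Cauchy--Schwarz inequality gives $\ell(\one_E(1+|y|)|u|)=0$.

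Let $G$ be convex and $C^2$, with $G''$ bounded, $G=0$ on $(-\infty,0]$ and $0<G'(r)\le r$ for $r>0$. Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and set $\chi(y)=G(e(y)+\theta\langle y\rangle)$ for $\theta\in(0,1)$. Then $\chi\in\cX$ is convex, and $D^2\chi\ge c\theta I$ on $B$. Outside $E$, we have $|\nabla\chi|\le K\theta\langle y\rangle\one_{\{\theta\langle y\rangle>1\}}$. So \eqref{eq:ell} gives
\[
\ell(\one_B|n|^2)\le K\ell\big(\one_{\{\theta\langle y\rangle>1\}}\langle y\rangle|u|\big),
\]
and \eqref{eq:support} follows as $\theta\to0$.

\medskip\noindent\textbf{Step 4: From the functional to a diffusion.}
Fix $s\in(0,1)$ and a smooth probability density $\vartheta$ supported in the ball of radius $r_0(1-s)/2$. Let $n'$ consist of the first $d$ columns of $n$. For $x\in\bR^d$, set
\[
\mu(x)=\ell\big(\vartheta(x-y)\big),\quad j(x)=\ell\big(\vartheta(x-y)u\big),\quad m(x)=\ell\big(\vartheta(x-y)n'\big),\quad \Xi(x)=\ell\big(\vartheta(x-y)nn^\top\big).
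\]
The arguments of $\ell$ are smooth $\cV$-valued functions of $x$. Hence $\ell$ commutes with derivatives in $x$ and with integrals over bounded sets. Taking $\chi=\vartheta(x-\cdot)$ in \eqref{eq:ell} gives
\begin{equation}\label{eq:FP}
\half\textstyle\sum_{k,l}\partial_k\partial_l\Xi_{kl}+\operatorname{div}j=0.
\end{equation}
By the Cauchy--Schwarz inequality, $j$ and $m$ vanish where $\mu$ does, $mm^\top\le\mu\,\Xi$, and $\int|\sigma^{-1}j|^2/\mu\le\ell(|\sigma^{-1}u|^2)$. By Step~3, we have $\int\mu=1$, $\int m=\ell(n')$ and $\int\Xi=\ell(nn^\top)$. Also $\int|x|^2\mu<\infty$. Convexity gives $\Phi_\rho(sx)\le\Phi_\rho(y)+(1-s)K_0$ whenever $\vartheta(x-y)\ne0$. By monotone convergence,
\[
\int C^*(sx)\mu(x)\,dx\le\sup_{\rho>0}\ell(\Phi_\rho)+(1-s)K_0.
\]

By \eqref{eq:support}, $\Xi$ vanishes outside the open set $O=\{x:sx\in\operatorname{int}\cD\}$. Choose a probability density $\mu_0$ that is positive on $O$ and integrates $|x|^2+C^*(sx)$. Replace $(\mu,j,m,\Xi)$ by its convex combination with $(\mu_0,0,0,0)$, giving the latter a small weight. This preserves \eqref{eq:FP} and $mm^\top\le\mu\Xi$, and changes the integral relations above by arbitrarily little. Now $\Xi$ also vanishes where $\mu$ does. On $\{\mu>0\}$, define
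\[
\tilde u=\frac j\mu,\qquad \tilde n=\bigg(\frac m\mu,\ \Big(\frac\Xi\mu-\frac{mm^\top}{\mu^2}\Big)^{1/2}\bigg),
\]
and set both to zero elsewhere. By Theorem~\ref{thm:superposition}, the equation $dY=\tilde n(Y)\,dW-\tilde u(Y)\,dt$ has a weak solution on every interval $[0,L]$ whose marginals all have density $\mu$. Apply Lemma~\ref{lem:loops} to $sY$. Then let the weight of $\mu_0$ tend to zero and $s$ tend to one. This gives $H^-\ge\inf_{\rho>0}\ell(R_\rho)\ge H^+$.

\medskip\noindent\textbf{Step 5: Conclusion.}
We have shown that $H^-=H=H^+$. Step~1 gives \eqref{eq:strict} at $(\bar\sigma,\bar\Gamma)$. A small change of $(\sigma,\Gamma)$ changes $R_\rho$ by at most a small multiple of $\varpi$, so (ii) follows. By (ii), $H$ is upper semicontinuous. As a supremum over loops, it is also lower semicontinuous.

Two loops can be brought to a common length by running independent copies in succession. They can then be mixed by an initial coin toss. Hence $a\mapsto\inf\{\mathsf c(\sigma):\mathsf a(\sigma)=a\}$ is convex. By (i) and the Fenchel--Moreau theorem, $h(\sigma,\cdot)$ is its lower semicontinuous envelope. This proves (iii). It also shows that $h\ge0$ and $h(\sigma,\Sigma)=0$.
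\end{proof}

\section{Proof of Theorem~\ref{thm:price}}\label{sec:price}

\subsection{Upper bound by local estimation}

Take a sequence $\eps\to0$ along which $\pi^\eps(F)$ tends to its upper limit. We may assume that this limit exceeds $-\infty$. Lemma~\ref{lem:strong} provides measures $\bQ$ and processes $M$, $Y$, $n$, $u$, all depending on $\eps$, such that
\begin{equation}\label{eq:nearopt}
\pi^\eps(F)-\eps\le\bE\big[F(S)-\Lambda^\eps([0,T])\big],\qquad
\Lambda^\eps(dt)=\big(\half|\sigma_t^{-1}(u_t-\eps b_t)|^2+\Phi_\eps(Y_t)\big)dt.
\end{equation}
Expectations of these processes are taken under $\bQ$. Set
\[
\cE=1+\bE\int_0^T(|u|^2+|Y|^q)\,dt<\infty,\qquad D=\eps Y=M-S,\qquad \delta=\eps^{1+q/2},\qquad T_\eps=T-\delta.
\]

\paragraph{Step 1: The dual martingale stays close to the price.}
Since $q>2$, both $\eps\delta^{-1/q}$ and $\eps^{-1}\delta^{1/2}$ tend to zero. For $t\le r<T$, we have $D_t=\bE[D_r+\eps^{-1}\int_t^ru\,ds\,|\,\cF_t]$. Average over $r\in[t,t+\delta]$ and use H\"older's inequality. For $t\le T_\eps$, this gives
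\[
|D_t|\le\bE\bigg[\eps\delta^{-1/q}\Big(\int_0^T|Y|^q\,ds\Big)^{1/q}+\eps^{-1}\delta^{1/2}\Big(\int_0^T|u|^2\,ds\Big)^{1/2}\,\bigg|\,\cF_t\bigg].
\]
Doob's inequality and the dynamics of $S$ in turn yield
\begin{equation}\label{eq:close}
\bE\sup_{t\le T_\eps}|D_t|^2+\bE\sup_{t\ge T_\eps}|S_t-S_{T_\eps}|^2\le o(1)\,\cE.
\end{equation}
By It\^o's formula,
\begin{equation}\label{eq:nbound}
\bE\int_0^{T_\eps}|n|^2dt=\bE|D_{T_\eps}|^2-\bE|D_0|^2+2\,\bE\int_0^{T_\eps}Y\cdot u\,dt\le K\cE.
\end{equation}
Hence $\bE\|S\|^2\le K\cE$. By \eqref{eq:Phi}, the right-hand side of \eqref{eq:nearopt} is then at most $K\cE^{1/2}-c\,\cE$. It follows that $\cE$ is bounded along the sequence. In particular, $F(S)$ is uniformly integrable, and $M^\eps:=M_{\cdot\wedge T_\eps}$ satisfies $\bE\|S-M^\eps\|^2\to0$.

\paragraph{Step 2: Averaging and tightness.}
For $\chi\in\cX$, It\^o's formula gives
\[
\int_0^t\cL\chi(Y,n,u)\,ds=\eps^2\big(\chi(Y_t)-\chi(Y_0)\big)-\int_0^t\eps\nabla\chi(Y)\cdot n\,dW.
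\]
Here $\eps^2|\chi(Y)|\le K(\eps^2+|D|^2)$ and $\eps|\nabla\chi(Y)|\le K(\eps+|D|)$. By \eqref{eq:close}, \eqref{eq:nbound} and the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:averaging}
\bE\sup_{t\le T_\eps}\Big|\int_0^t\cL\chi(Y,n,u)\,ds\Big|\longrightarrow0.
\end{equation}
Set $I^\eps=\int_0^\cdot(1+|Y||u|)\,ds$. For $\chi=|y|^2$, \eqref{eq:averaging} shows that the increments of $\tr\langle M^\eps\rangle$ are bounded by those of $KI^\eps$, up to a uniform error that vanishes in $L^1$. The derivative of $I^\eps$ is bounded in $L^r(\bQ\otimes dt)$, where $1/r=1/2+1/q<1$. Hence $I^\eps$ and $\langle M^\eps\rangle$ are tight in the uniform topology, and so is $M^\eps$ by \cite[Theorem VI.4.13]{JS}. The random measures $\Lambda^\eps$ are tight because their expected masses are bounded.

Along a subsequence, $(S,\langle M^\eps\rangle,I^\eps,\Lambda^\eps)$ therefore converges in law to some $(M,A,I,\Lambda)$. By \cite[Proposition IX.1.17 and Corollary VI.6.29]{JS} and the $L^2$ bound, $M$ is a continuous square-integrable martingale with $M_0=s_0$ and $\langle M\rangle=A$. Lower semicontinuity of the Sobolev norm gives $I\in W^{1,r}$ a.s. Since $KI$ dominates the increments of $A$, we have $dA_t=a_t\,dt$.

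\paragraph{Step 3: Identification of the penalty.}
Fix $\Gamma$ and $\eta>0$. By Proposition~\ref{prop:cell}, we can cover $\cK$ by finitely many open sets $\cN_i$, and find $\chi_i\in\cX$ and constants $H_i$, such that for $\sigma\in\cN_i$ and small $\eps$,
\[
R_\eps+\cL\chi_i\le H_i-c\,\varpi,\qquad H_i\le H(\sigma,\Gamma)+\eta.
\]
For small $\eps$, the term $c\varpi$ absorbs the replacement of $u$ by $u-\eps b$ in $R_\eps$. Fix $s<t<T$. On the event that $\sigma(\cdot,S)$ stays in $\cN_i$ during $[s,t]$, we obtain
\[
\half\Gamma:\big(\langle M^\eps\rangle_t-\langle M^\eps\rangle_s\big)\le H_i(t-s)+\Lambda^\eps([s,t])-\int_s^t\cL\chi_i\,dr.
\]
This event is open in path space, and the mass of a closed interval is upper semicontinuous under weak convergence. So \eqref{eq:averaging} and the portmanteau theorem give
\[
\half\int_s^t\Gamma:a_r\,dr\le H_i(t-s)+\Lambda([s,t])\quad\text{a.s.\ on }\{\sigma(\cdot,M)\in\cN_i\text{ on }[s,t]\}.
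\]
Let $\lambda_t$ be the density of the absolutely continuous part of $\Lambda$. Using rational $s$, $t$ and Lebesgue's differentiation theorem, we find
\[
\half\Gamma:a_t-H(\sigma(t,M),\Gamma)\le\lambda_t+\eta\quad\text{for a.e.\ $t$, a.s.}
\]
Let $\eta\to0$ and take the supremum over rational $\Gamma$. This gives $h(\sigma(t,M),a_t)\le\lambda_t$. By \eqref{eq:nearopt} and Fatou's lemma,
\[
\limsup_{\eps\to0}\pi^\eps(F)\le\bE\big[F(M)-\Lambda([0,T])\big]\le V(F).
\]

\subsection{Lower bound by concatenation of loops}

Fix a martingale $M$ in \eqref{eq:limit} with finite penalty. Write $\sigma_t=\sigma(t,M)$ and $h_t=h(\sigma_t,a_t)$. After enlarging its probability space, whose filtration we denote by $(\cF_t)$, we have $M=s_0+\int\sqrt a\,dB$ for a Brownian motion $B$. Fix $\eta\in(0,1)$. In this subsection, the constants $K$ do not depend on $\eta$.

\paragraph{Step 1: Approximation by finitely many loops.}
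Choose countably many matrices $\bar\sigma_i\in\cK$ and loops such that the triples $(\bar\sigma_i,\mathsf a_i,\mathsf c_i)$ are dense among all such triples. Here, $\mathsf a_i$ and $\mathsf c_i$ are the variance and cost of the $i$-th loop at $\bar\sigma_i$. By Proposition~\ref{prop:cell}(iii), $(\sigma_t,a_t,h_t)$ lies in their closure almost everywhere.

Select the first index whose triple is within a small given distance of $(\sigma_t,a_t,h_t)$. Replace all large indices by a fixed one, which causes a small error because $a$ and $h$ are integrable. Finally, approximate the resulting process by an elementary one. We obtain a deterministic grid $(t_k)$ and a process $J$ with finitely many values, constant and $\cF_{t_k}$-measurable on each $[t_k,t_{k+1})$, such that
\begin{equation}\label{eq:J}
\bE\int_0^T\big(|\bar\sigma_{J_t}-\sigma_t|^2+|\mathsf a_{J_t}-a_t|+|\mathsf c_{J_t}-h_t|\big)\,dt\le\eta.
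\end{equation}

\paragraph{Step 2: Coupling.}
A \emph{block} of type $i$ on $[t_k,t_{k+1}]$ is obtained as follows. Run as many independent copies of loop $i$ as fit into the interval, with time sped up by $\eps^{-2}$ and $W$ multiplied by $\eps$. Use $n=u=0$ on the remainder. Then $W$ is a Brownian motion, $\eps\,dY=n\,dW-\eps^{-1}u\,dt$, and $Y$ vanishes at both ends.

By Donsker's theorem and the Burkholder--Davis--Gundy inequality, the path $\int_{t_k}^\cdot(\bar\sigma_i+n)\,dW$ converges in law to $\sqrt{\mathsf a_i}(B-B_{t_k})$, with bounded fourth moments of the supremum. The two paths can thus be coupled so that their uniform distance vanishes in $L^2$. For each $i$, realize this coupling by constructing the block as a function of the increments of $B$ on $[t_k,t_{k+1}]$ and of a new independent uniform variable $U_k$.

On $[t_k,t_{k+1})$, use the block of type $J_{t_k}$. At a time $t$ in this interval, reveal $\cF_{t_k}$, the variables $U_l$ with $l<k$, and the selected block up to time $t$. The blocks on this interval are independent of $\cF_{t_k}\vee\sigma(U_l:l<k)$. Hence the concatenated process $W$ is a Brownian motion in the resulting filtration. Set $N^\eps=s_0+\int(\bar\sigma_J+n)\,dW$. Since $|\sqrt a-\sqrt{a'}|^2\le K|a-a'|$, \eqref{eq:J} gives
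\[
\limsup_{\eps\to0}\bE\|N^\eps-M\|^2\le K\eta.
\]
Let $S^\eps$ solve $dS^\eps=\sigma(t,S^\eps)\,dW+\eps^{-1}u\,dt$ with $S^\eps_0=s_0$. Then
\[
S^\eps=N^\eps-\eps Y+\int_0^\cdot\big(\sigma(t,S^\eps)-\bar\sigma_{J_t}\big)\,dW_t,
\]
and $Y$ is bounded uniformly in $\eps$. Put $e_t=|\sigma(t,S^\eps)-\bar\sigma_{J_t}|$. By \eqref{eq:lip}, \eqref{eq:J}, Doob's inequality and Gronwall's lemma,
\begin{equation}\label{eq:conv}
\limsup_{\eps\to0}\bE\Big[\|S^\eps-M\|^2+\int_0^Te_t^2\,dt\Big]\le K\eta.
\end{equation}

\paragraph{Step 3: The penalty.}
During a single loop, $\int|u|^2dt$ is bounded by a constant multiple of $\eps^2$, and the oscillation of $\sigma(t,S^\eps)$ is $O(\eps)$ in $L^2$. Up to a total error $o(1)$, we may therefore drop $\eps b$ from the penalty and freeze $\sigma(t,S^\eps)$ at the start of each loop. Given its type, the loop is independent of the past. Since $|\sigma^{-1}u|^2\le(1+K|\sigma-\bar\sigma|)|\bar\sigma^{-1}u|^2$ on $\cK$, the expected penalty in Lemma~\ref{lem:weak} is at most
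\[
\bE\int_0^T(1+Ke_t)\,\mathsf c_{J_t}\,dt+o(1)\le\bE\int_0^T(1+Ke_t)\,h_t\,dt+K\eta+o(1).
\]
Let $\eps\to0$ and then $\eta\to0$. As $e$ is bounded and $h$ is integrable, \eqref{eq:conv} gives $\bE\int e_th_t\,dt\to0$. It also gives $\bE F(S^\eps)\to\bE F(M)$. By Lemma~\ref{lem:weak},
\[
\liminf_{\eps\to0}\pi^\eps(F)\ge\bE\Big[F(M)-\int_0^Th_t\,dt\Big].
\]
This proves \eqref{eq:limit}. Finally, $V(0)=0$ because $h\ge0$ and the solution of \eqref{eq:S} without drift has zero penalty. \qed

\section{Proof of Theorem~\ref{thm:hedge}}\label{sec:hedge}

We use perturbed test functions, as in \cite{evans,BS}. The correctors are Legendre transforms of the functions provided by Proposition~\ref{prop:cell}(ii).

\paragraph{Step 1: Correctors.}
Take $\chi$ as in \eqref{eq:strict} and set $\psi=-\chi-\half y\cdot\bar\Gamma y$. This function is uniformly convex. Replacing $\chi$ by $-\psi-\half y\cdot\Gamma y$ changes $\cL\chi$ by at most $K|\Gamma-\bar\Gamma|\varpi$. Evaluate \eqref{eq:strict} at \eqref{eq:maximizers} and use the continuity of $H$. On a neighbourhood of $(\bar\sigma,\bar\Gamma)$, we obtain for some $\kappa>0$ and all $y$,
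\begin{equation}\label{eq:corrector}
\half\Gamma:\Sigma+\half\Gamma\Sigma\Gamma:(D^2\psi)^{-1}+\tfrac{1+2\kappa}2\big|\sigma^\top(\nabla\psi+\Gamma y)\big|^2+\kappa|y|-\Phi_\rho(y)\le H(\sigma,\Gamma)+2\eta.
\end{equation}
Finitely many such neighbourhoods $\cN_i$, with functions $\psi_i$, cover a compact set containing all values of $(\sigma_t,\Gamma_t)$. We can use the same $\kappa$ and $\rho>0$ for all of them.

Next, we give the $\psi_i$ a common tail. Fix $\theta\in(2,1+q/2)$. As $2\theta-2<q$, the function $|y|^\theta$ satisfies \eqref{eq:corrector} outside a large ball. Let $G$ be smooth and convex, with $G(r)=|r|$ for $|r|\ge1$, and set $\psi_\infty=|y|^\theta-K$. Replace $\psi_i$ by the smoothed maximum
\[
\half\big(\psi_i+\psi_\infty+G(\psi_i-\psi_\infty)\big).
\]
For large $K$, this leaves $\psi_i$ unchanged on the ball. Outside the ball, the new gradient is a convex combination of $\nabla\psi_i$ and $\nabla\psi_\infty$, and the new Hessian dominates the same combination of the Hessians. The left-hand side of \eqref{eq:corrector} is convex in $(\nabla\psi,D^2\psi)$ and nonincreasing in $D^2\psi$. So \eqref{eq:corrector} and uniform convexity persist, and now $\psi_i-|y|^\theta$ is bounded.

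Define
\[
w_i(x)=\sup_y\{-x\cdot y-\psi_i(y)\},\qquad g_i(x)=-\nabla\Phi_\rho\big(-\nabla w_i(x)\big).
\]
The functions $w_i$ are $C^2$ with bounded Hessians. For $y=-\nabla w_i(x)$, we have
\begin{equation}\label{eq:legendre}
x=-\nabla\psi_i(y),\qquad D^2w_i(x)=(D^2\psi_i(y))^{-1},\qquad C_\rho(-g_i(x))-g_i(x)\cdot\nabla w_i(x)=-\Phi_\rho(y).
\end{equation}
Since $C_\rho$ is superlinear and strongly convex on bounded sets, $\nabla\Phi_\rho$ and $g_i$ are locally Lipschitz. All $w_i$ differ by bounded functions from the same positive multiple of $|x|^{\theta'}$, where
\begin{equation}\label{eq:theta}
3-2/p<\theta'=\theta/(\theta-1)<2.
\end{equation}

\paragraph{Step 2: Switching.}
Let $2r$ be a Lebesgue number of the cover. At time zero, choose an index $i$ such that $\cN_i$ contains the open $2r$-ball around the current value of $(\sigma_t,\Gamma_t)$. Choose again whenever this process has moved by $r$. Let $\tau_k$ be the switching times and $N$ their number. By \eqref{eq:lip} and the boundedness of $b$ and $\sigma$, for every $\alpha>0$ there is $\lambda>0$ such that
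\[
\bE\big[e^{-\lambda(\tau_{k+1}-\tau_k)}\one_{\{\tau_{k+1}\le T\}}\,\big|\,\cF_{\tau_k}\big]\le\alpha\quad\text{for all }k.
\]
Hence $\bP[N\ge k]\le e^{\lambda T}\alpha^k$, and $N$ has exponential moments of all orders.

\paragraph{Step 3: Tracking.}
Let $\delta=\eps^{1+2/p}$. On $[0,T-\delta]$, let $\varphi$ solve \eqref{eq:feedback} with $\varphi_0=0$. Write $x=(\varphi-\Delta)/\eps$, $w=w_{i_t}$ and $g=g_{i_t}$. Between switching times,
\[
\eps^2dw(x)=\big(\half\Gamma\Sigma\Gamma:D^2w-g\cdot\nabla w\big)dt-\eps\nabla w\cdot(\beta\,dt+\Gamma\,dS).
\]
By \eqref{eq:legendre} and \eqref{eq:Phi}, the drift is at most $K-\rho|g|^p$. At each switch, $w(x)$ jumps by at most $K$. Localization therefore shows that $\varphi$ does not explode, and that $\int_0^{T-\delta}|\dot\varphi|^pdt$ and $w(x_{T-\delta})$ are integrable. Set
\[
Z_t=\int_0^t(\Delta-\varphi)\cdot dS+\int_0^t\big(C(\eps\dot\varphi)+\half\Gamma:\Sigma-H(\sigma,\Gamma)\big)\,ds+\eps^2w(x_t),
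\]
and $\zeta=\sigma^\top(x+\Gamma\nabla w)$. The martingale part of $Z$ is $-\eps\int\zeta\cdot dW$. By \eqref{eq:corrector} and \eqref{eq:legendre}, its drift is at most
\[
2\eta-\tfrac{1+2\kappa}2|\zeta|^2-\kappa|\nabla w|+K\eps(|\zeta|+|\nabla w|)\le3\eta-\tfrac{1+\kappa}2|\zeta|^2
\]
for small $\eps$. Let $Z^c$ be the process $Z$ with its jumps removed. Then $\exp((1+\kappa)\eps^{-2}(Z^c_t-3\eta t))$ is a supermartingale. The jumps add up to at most $K\eps^2N$. By H\"older's inequality and Step~2,
\begin{equation}\label{eq:tracking}
\eps^2\log\bE\exp(\eps^{-2}Z_{T-\delta})\le Z_0+3\eta T+O(\eps^2),
\end{equation}
and $Z_0=\eps^2w(-\Delta_0/\eps)\to0$ by \eqref{eq:theta}.

\paragraph{Step 4: Liquidation.}
Put $\phi=1+|\varphi_{T-\delta}|$. Liquidate at constant speed over a period of length $\tau=\delta\phi^{1-2/p}\le\delta$. The conditional certainty equivalent $\eps^2\log\bE[\exp(\eps^{-2}\,\cdot\,)|\cF_{T-\delta}]$ of the remaining loss $\int_{T-\delta}^T(\Delta-\varphi)\cdot dS+\int_{T-\delta}^TC(\eps\dot\varphi)\,dt$ is at most
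\[
K\big(\eps^{-2}(\delta+\tau\phi^2)+\eps^p\tau^{1-p}\phi^p\big)\le K\eps^{2/p-1}\phi^{3-2/p}\le K\eps^{2/p-1}+K\eps^2|x_{T-\delta}|^{3-2/p}.
\]
By \eqref{eq:theta}, this is at most $\eps^2w(x_{T-\delta})+o(1)$, with a deterministic error. The same bound shows that $\int_{T-\delta}^T|\dot\varphi|^pdt$ is integrable. Combining this with \eqref{eq:super}, \eqref{eq:tracking} and $H\ge\half\Gamma:\Sigma$ gives $\limsup\pi^\eps(F;\varphi)\le v_0+3\eta T$. This proves (i).

\paragraph{Step 5: Vanilla options.}
For $r\ge0$, let $U(r,s)$ be the value \eqref{eq:limit} for horizon $r$ and initial price $s$. The payoff of each fixed control is Lipschitz in $s$, with the constant of $f$. Hence $U$ is Lipschitz in $s$, and near-optimal controls can be pasted along a countable partition of $\bR^d$. For every constant $a\ge0$, this gives
\begin{equation}\label{eq:dpp}
U(r+t,s)\ge\bE\,U(r,s+\sqrt a\,B_t)-t\,h(\sigma,a).
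\end{equation}
As $H$ is finite, $h(\sigma,a)\ge\lambda\tr a-K_\lambda$ for every $\lambda>0$. Extending a control by $a=\Sigma$, or discarding its last part, therefore yields
\[
-K\sqrt t\le U(r+t,s)-U(r,s)\le\sup_{m\ge0}\{K\sqrt m-\lambda m\}+K_\lambda t.
\]
So $U$ is uniformly continuous.

Let $\tilde U$ be a mollification of $U$, formed with nonnegative shifts of $r$, such that $|\tilde U-U|\le\eta$. Then $\nabla\tilde U$ and all its derivatives are bounded. Moreover, $\tilde U$ inherits \eqref{eq:dpp}. Letting $t\to0$ and maximizing over $a$ gives $\partial_r\tilde U\ge H(\sigma,D^2\tilde U)$. By It\^o's formula, $\Delta_t=\nabla\tilde U(T-t,S_t)$ and $\Gamma_t=D^2\tilde U(T-t,S_t)$ satisfy the assumptions of (i) with $v_0=V(F)+2\eta$. \qed

\section{Proof of Proposition~\ref{prop:explicit}}\label{sec:explicit}

\paragraph{Step 1: Power costs.}
Here $C^*$ is a multiple of $|y|^q$. For $p=1$, it is the convex indicator function of the unit ball, and we set $q=\infty$. For a loop, let $\nu^2=L^{-1}\bE\int_0^L|n|^2dt$. By It\^o's formula and H\"older's inequality,
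\[
\nu^2=\frac2L\,\bE\int_0^LY\cdot u\,dt\le K\mathsf c^{1/2+1/q}=K\mathsf c^{(3p-2)/(2p)}.
\]
Moreover, $|\mathsf a-\Sigma|\le K(\nu+\nu^2)$. As $\Sigma$ is uniformly positive definite,
\[
\big|\sqrt{\mathsf a}-\sqrt\Sigma\big|\le K\min\big\{|\mathsf a-\Sigma|,|\mathsf a-\Sigma|^{1/2}\big\}\le K\nu.
\]
The lower bound now follows from Proposition~\ref{prop:cell}(iii).

For the upper bound, assume $a\ne\Sigma$ and set $n=(\sqrt a-\sqrt\Sigma)\Sigma^{-1/2}\sigma$. Then $(\sigma+n)(\sigma+n)^\top=a$ and $|n|=|\sqrt a-\sqrt\Sigma|$. Let $\xi$ have independent stationary coordinates with $d\xi^k=dW^k-r^{-1}\tan(\xi^k/r)\,dt$ on $(-\pi r/2,\pi r/2)$. Their density is proportional to $\cos^2(x/r)$, so that $\bE\tan^2(\xi^k/r)=1$. Lemma~\ref{lem:loops} for $Y=n\xi$ gives
\[
h(\sigma,a)\le K|n|^2r^{-2}+\sup_{|y|\le K|n|r}C^*(y).
\]
It remains to choose $r$ such that $|n|r=c|n|^{4/(q+2)}$ with a small constant $c$.

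\paragraph{Step 2: One asset.}
We show that $H\le\half\sigma^2\Gamma+\lambda$ if $y'$ has no positive zero, and that $H\ge\half\sigma^2\Gamma+\lambda$ otherwise. Together with $H\ge\half\sigma^2\Gamma$, this proves (ii). Note that $y$ is odd and $y'(0)>0$.

Suppose that $y'$ has no positive zero. If $y$ stayed in a compact subset of $\operatorname{int}\cD$, it would exist globally, and \eqref{eq:ode} would force $y'\to-\infty$. So $y$ is an increasing diffeomorphism onto $\operatorname{int}\cD$. Let $\psi'$ be its inverse. By \eqref{eq:identity} and \eqref{eq:ode}, the corresponding $\chi$ satisfies $R_0+\cL\chi\le\half\sigma^2\Gamma+\lambda$ on $\operatorname{int}\cD$. For any loop and $s<1$, the process $sY$ stays in a compact subset of $\operatorname{int}\cD$. Apply It\^o's formula to $\chi(sY)$ and let $s\to1$. Proposition~\ref{prop:cell}(i) then gives the claim.

Now let $x_0$ be the first positive zero of $y'$, and put $z(x)=x+\Gamma y(x)$. Let $\xi$ be the stationary diffusion on $[-x_0,x_0]$, reflected at both ends, with generator
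\[
\mathcal G=\half\sigma^2\Gamma^2\partial_{xx}+\big(\sigma^2\Gamma z-(C^*)'(y)\big)\partial_x
\]
and martingale part $\sigma\Gamma W$. Its drift is bounded and $y'$ is Lipschitz, so It\^o's formula applies to $y(\xi)$. Differentiating \eqref{eq:ode} gives $\mathcal Gy=-\sigma^2z$ almost everywhere. Since $y'(\pm x_0)=0$, no reflection term appears. Thus $Y=y(\xi)$ satisfies $dY=n\,dW-u\,dt$ with $n=\sigma\Gamma y'(\xi)$ and $u=\sigma^2z(\xi)$. Let $k$ be a primitive of $zy'$. By \eqref{eq:ode},
\[
R_0=\half\sigma^2\Gamma+\lambda+\half\sigma^2\Gamma^2y'z'-\sigma^2z^2=\half\sigma^2\Gamma+\lambda+\mathcal Gk.
\]
As $k'(\pm x_0)=0$, the last term has stationary mean zero. Lemma~\ref{lem:loops} and Proposition~\ref{prop:cell}(i) give $H\ge\half\sigma^2\Gamma+\lambda$. \qed

\appendix

\section{Duality Results}\label{app:dual}

Duality for superlinear frictions goes back to \cite{DS,GR}. We prove the two inequalities that we need. Since $\varphi_0=\varphi_T=0$, the loss in \eqref{eq:pi} equals
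\[
F(S)+\int_0^T\big(S_t\cdot\dot\varphi_t+C(\eps\dot\varphi_t)\big)\,dt.
\]
We write $\Ent$ for relative entropy. The first lemma does not use that $p<2$.

\begin{lemma}\label{lem:weak}
On some filtered probability space, let $W$ be a $2d$-dimensional Brownian motion, and let $n$, $u$ be progressively measurable with $\int_0^T(|n|^2+|u|^2)\,dt$ bounded. Let
\[
S=s_0+\int_0^\cdot\sigma(t,S)\,dW+\eps^{-1}\int_0^\cdot u\,dt,\qquad \eps Y=\int_0^\cdot n\,dW-\eps^{-1}\int_0^\cdot u\,dt.
\]
Then
\[
\pi^\eps(F)\ge\bE\Big[F(S)-\int_0^T\Big(\half\big|\sigma(t,S)^{-1}(u_t-\eps b(t,S))\big|^2+C^*(Y_t)\Big)dt\Big].
\]
\end{lemma}

\begin{proof}
Denote the given measure by $\bQ'$ and set $\theta=\sigma^{-1}(u/\eps-b)$. As $\int|\theta|^2dt$ is bounded, Girsanov's theorem provides an equivalent measure $\bP'$ under which $S$ has law $\bP$. The density $d\bQ'/d\bP'$ has moments of all orders, and $\Ent(\bQ'|\bP')=\half\bE\int|\theta|^2dt$.

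Regard a strategy $\varphi$ as a function of $S$. By H\"older's inequality, $\dot\varphi\in L^{r}(\bQ'\otimes dt)$ for $1<r<p$. The martingale $M=S+\eps Y$ has moments of all orders. Hence $\bE\int M\cdot\dot\varphi\,dt=\bE[M_T\cdot\varphi_T]=0$. Moreover, $S\cdot\dot\varphi+C(\eps\dot\varphi)\ge M\cdot\dot\varphi-C^*(Y)$. The claim follows from Jensen's inequality in the form $\log\bE_{\bP'}e^X\ge\bE_{\bQ'}X-\Ent(\bQ'|\bP')$.
\end{proof}

\begin{lemma}\label{lem:strong}
For each $\eps\in(0,1]$, there are a measure $\bQ\sim\bP$, a $\bQ$-Brownian motion $W$ and a continuous $\bQ$-martingale $M$ on $[0,T)$, square-integrable at each time, such that
\[
dS_t=\sigma_t\,dW_t+\eps^{-1}u_t\,dt,\qquad dM_t=(\sigma_t+n_t)\,dW_t.
\]
With $Y=(M-S)/\eps$, we have $\bE_\bQ\int_0^T(|u|^2+|Y|^q)\,dt<\infty$, and \eqref{eq:nearopt} holds.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the space of progressively measurable $v\in L^p(\bP\otimes dt)$ with $\int_0^Tv\,dt=0$. Let $\bQ$ range over the measures whose density is bounded and bounded away from zero. Set
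\[
f(v,\bQ)=\bE_\bQ\Big[F(S)+\int_0^T\big(S\cdot v+C_\eps(\eps v)\big)\,dt\Big]-\eps^2\Ent(\bQ|\bP).
\]
The Gibbs variational formula and $C\le C_\eps$ give $\pi^\eps(F)\le\inf_{v\in\mathcal U}\sup_\bQ f(v,\bQ)$. The choice $v=0$ shows that the right-hand side is less than $+\infty$. The function $f$ is concave in $\bQ$, and it is convex, continuous and coercive in $v$. So Theorem~\ref{thm:minimax} applies in the weak topology, and there is $\bQ$ with $\inf_vf(v,\bQ)\ge\pi^\eps(F)-\eps$.

By Fenchel duality on the progressively measurable processes in $L^p(\bQ\otimes dt)$, there is a progressively measurable $M\in L^q(\bQ\otimes dt)$ that annihilates $\mathcal U$ and satisfies
\[
\inf_{v\in\mathcal U}\bE_\bQ\int_0^T\big(S\cdot v+C_\eps(\eps v)\big)\,dt=-\bE_\bQ\int_0^T\Phi_\eps\Big(\frac{M-S}\eps\Big)\,dt.
\]
Test $M$ against $\xi(\one_{[s,s+r]}-\one_{[t,t+r]})$, where $s<t$ and $\xi$ is bounded and $\cF_s$-measurable. As $r\to0$, this gives $\bE_\bQ[M_t|\cF_s]=M_s$ at all Lebesgue points of $t\mapsto M_t\in L^q(\bQ)$. Hence $M$ agrees almost everywhere with an $L^q$ martingale on $[0,T)$.

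Without drift, \eqref{eq:S} has a strong solution that generates the same filtration as its Brownian motion. The martingale representation property thus holds under all measures equivalent to $\bP$. Together with Girsanov's theorem, it gives the stated dynamics and $\eps^2\Ent(\bQ|\bP)=\half\bE_\bQ\int|\sigma^{-1}(u-\eps b)|^2dt$.
\end{proof}

\section{Auxiliary Results}\label{app:aux}

\subsection{Two Results from the Literature}

\begin{theorem}[Minimax theorem, {\cite[Section 6.2]{AE}}]\label{thm:minimax}
Let $X$ be a convex subset of a Hausdorff locally convex space, and let $Y$ be a convex set. Let $f:X\times Y\to\bR$ be convex and lower semicontinuous in $x$, and concave in $y$. If $f(\cdot,y_0)$ has compact sublevel sets for some $y_0\in Y$, then $\min_x\sup_yf=\sup_y\inf_xf$.
\end{theorem}

\begin{theorem}[Superposition principle, {\cite[Theorem 2.5]{trevisan}}]\label{thm:superposition}
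Let $n$, $u$ be Borel functions and $\mu$ a probability measure on $\bR^d$ with $\int(|n|^2+|u|)\,d\mu<\infty$. Suppose that $\int(\half nn^\top:D^2\chi-u\cdot\nabla\chi)\,d\mu=0$ for all $\chi\in C^2_c$. Then, on each interval $[0,L]$, the equation $dY=n(Y)\,dW-u(Y)\,dt$ has a weak solution with $Y_t\sim\mu$ for all $t$.
\end{theorem}

\subsection{A Truncation Result}

\begin{lemma}\label{lem:loops}
Suppose that for every $L$ there is a process $dY=n\,dW-u\,dt$ on $[0,L]$ such that the law of $(Y_t,n_t,u_t)$ depends neither on $t$ nor on $L$. Assume that $\bE[|Y_t|^2+|n_t|^2+|u_t|^2+C^*(Y_t)]<\infty$. Then, for each invertible $\sigma$, there is a sequence of loops with
\[
\mathsf a(\sigma)\to\bE\big[(\sigma+n_t)(\sigma+n_t)^\top\big],\qquad \limsup\mathsf c(\sigma)\le\bE\big[\half|\sigma^{-1}u_t|^2+C^*(Y_t)\big].
\]
\end{lemma}

\begin{proof}
Multiply $Y_t$ by $s\min\{t,1,L-t\}$, where $s\in(0,1)$. This does not increase $C^*(Y)$, and it changes the other time averages by $O(1-s)+O(1/L)$. We may thus assume that $Y_0=Y_L=0$ and that $Y$ takes values in $s\cD\subset\operatorname{int}\cD$. It remains to achieve boundedness.

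Let $\tau$ be the first time at which $|Y_t|+\int_0^t(|n|^2+|u|^2)\,dr$ reaches $k$, capped at $L$. Up to time $\tau$, the process $Y$ stays in a compact convex set that contains the origin and on which $C^*$ is bounded. After $\tau$, set $n=0$ and return to the origin by time $L+1$ along the cheaper of two $\cF_\tau$-measurable paths. The first is the straight line, run in unit time, and its cost is bounded by a constant. The second is $t\mapsto\bE[Y_t|\cF_\tau]$. By Jensen's inequality, its cost is at most the conditional expectation of the original cost after $\tau$.

The result is a loop of length $L+1$ whose total expected cost has not increased. Its diffusion coefficient $n\one_{\{t\le\tau\}}$ tends to $n$ in $L^2$ as $k\to\infty$. Finally, let $L\to\infty$ and $s\to1$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{almgren} R.~Almgren, C.~Thum, E.~Hauptmann, and H.~Li. Direct estimation of equity market impact. \emph{Risk}, 18(7), 2005.
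\bibitem{AE} J.-P. Aubin and I.~Ekeland. \emph{Applied Nonlinear Analysis}. Wiley, 1984.
\bibitem{autran} A.~Autran. Singular tracking of fractional Brownian motion under proportional costs. arXiv:2611.01727, 2026.
\bibitem{BS} G.~Barles and H.~M. Soner. Option pricing with transaction costs and a nonlinear Black--Scholes equation. \emph{Finance Stoch.}, 2, 1998.
\bibitem{BCE} E.~Bayraktar, T.~Cay\'e, and I.~Ekren. Asymptotics for small nonlinear price impact: a PDE approach to the multidimensional case. \emph{Math. Finance}, 31, 2021.
\bibitem{CRT} J.~Cai, M.~Rosenbaum, and P.~Tankov. Asymptotic lower bounds for optimal tracking: a linear programming approach. \emph{Ann. Appl. Probab.}, 27, 2017.
\bibitem{CHM1} T.~Cay\'e, M.~Herdegen, and J.~Muhle-Karbe. Scaling limits of processes with fast nonlinear mean reversion. \emph{Stochastic Process. Appl.}, 130, 2020. arXiv:1710.11202.
\bibitem{CHM2} T.~Cay\'e, M.~Herdegen, and J.~Muhle-Karbe. Trading with small nonlinear price impact. \emph{Ann. Appl. Probab.}, 30, 2020.
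\bibitem{CD} A.~Cohen and Y.~Dolinsky. A scaling limit for utility indifference prices in the discretised Bachelier model. \emph{Finance Stoch.}, 26, 2022.
\bibitem{company} R.~Company, E.~Navarro, J.~R. Pintos, and E.~Ponsoda. Numerical solution of linear and nonlinear Black--Scholes option pricing equations. \emph{Comput. Math. Appl.}, 56, 2008.
\bibitem{DM} Y.~Dolinsky and S.~Moshe. Utility indifference pricing with high risk aversion and small linear price impact. \emph{SIAM J. Financial Math.}, 13, 2022.
\bibitem{DS} Y.~Dolinsky and H.~M. Soner. Duality and convergence for binomial markets with friction. \emph{Finance Stoch.}, 17, 2013.
\bibitem{evans} L.~C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 111, 1989.
\bibitem{GR} P.~Guasoni and M.~R\'asonyi. Hedging, arbitrage and optimality with superlinear frictions. \emph{Ann. Appl. Probab.}, 25, 2015.
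\bibitem{GW} P.~Guasoni and M.~H. Weber. Nonlinear price impact and portfolio choice. \emph{Math. Finance}, 30, 2020.
\bibitem{JS} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, second edition, 2003.
\bibitem{KS} T.~G. Kurtz and R.~H. Stockbridge. Existence of Markov controls and characterization of optimal Markov controls. \emph{SIAM J. Control Optim.}, 36, 1998.
\bibitem{kusuoka} S.~Kusuoka. Limit theorem on option replication cost with transaction costs. \emph{Ann. Appl. Probab.}, 5, 1995.
\bibitem{NV} M.~Nutz and M.~Voss. The convergence rate of stochastic tracking with application to optimal execution. arXiv:2608.29468, 2026.
\bibitem{trevisan} D.~Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.}, 21, 2016.
\end{thebibliography}

\end{document}
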